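\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\op}{{\rm op}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Gaussian leftover hash lemma with the optimal smoothing parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian leftover hash lemma is governed by the smoothing parameter of the integer kernel of a random $n\times m$ integer matrix. We determine that parameter up to a constant factor for every error $\eps\le1/2$, and up to a factor $1+o(1)$ when $\eps\ge e^{-o(m)}$. In the range studied previously, $m\gtrsim n\log n$, its order is $\sqrt{\log(m/\eps)}$, which improves the known bounds by a factor of about $\sqrt n$. Our estimates hold already for $m\ge(1+\delta)n$, and the entries need not be Gaussian.
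\end{abstract}

\section{Introduction}
The leftover hash lemma implies that a random combination of sufficiently many fixed, randomly chosen elements of a finite vector space is almost uniformly distributed. Lattice-based cryptography requires a version of this fact over $\Z^n$, with a discrete Gaussian in place of the uniform distribution. Such a version was proved by Agrawal, Gentry, Halevi and Sahai \cite{AGHS}. It was motivated by the multilinear maps of \cite{GGH}, and it is an ingredient in the hardness proof for the $k$-LWE problem \cite{LPSS}.

Denote the Euclidean norm by $|\cdot|$ and set $\rho_r(A)=\sum_{x\in A}\exp(-\pi|x|^2/r^2)$. The \emph{discrete Gaussian of width $r$} on $\Z^m$, denoted by $D_{\Z^m,r}$, gives $v$ a mass proportional to $\exp(-\pi|v|^2/r^2)$. The next definition is due to Micciancio and Regev \cite{MR}.

\begin{Definition}
Let $\Lambda$ be a lattice and let $\Lambda^*\subset{\rm span}(\Lambda)$ be its dual. The smoothing parameter $\eta_\eps(\Lambda)$ is the smallest $r$ for which $\rho_{1/r}(\Lambda^*\setminus\{0\})\le\eps$.
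\end{Definition}

For an $n\times m$ integer matrix $X$ of rank $n<m$, put
$$
\Lambda=\{v\in\Z^m:Xv=0\},\qquad k=m-n,\qquad \Delta=\det(XX^T)^{1/(2k)}.
$$
The lattice $\Lambda$ has rank $k$, and if $X\Z^m=\Z^n$ then its determinant is $\Delta^k$.

\begin{Lemma}[{\cite[Lemma 10]{AGHS}, \cite[Lemma 3.3]{AR}}]\label{lem:LHL}
Assume that $X\Z^m=\Z^n$, $0<\eps<1/3$ and $r>\eta_\eps(\Lambda)$. If $v$ has law $D_{\Z^m,r}$, then the law of $Xv$ is within total variation distance $2\eps$ of the probability measure on $\Z^n$ whose mass at $b$ is proportional to $\exp(-\pi\inr{(r^2XX^T)^{-1}b,b})$.
\end{Lemma}

The problem is therefore to estimate $\eta_\eps(\Lambda)$ when $X$ is random. The model case is that of independent entries with law $D_{\Z,\sigma}$. Suppressing factors that are logarithmic in $m$, $\sigma$ and $1/\eps$, the bound in \cite{AGHS} is of order $mn$. Aggarwal and Regev \cite{AR} obtained a bound of order $n\sigma$, and Kirshanova, Nguyen, Stehl\'e and Wallet \cite{KNSW} obtained one of order $\sqrt n$. These results require at least of the order of $n\log(\sigma n)$ columns. Recently, Albrecht, Felderhoff, Lai, Lapiha and Woo \cite{AFLLW} extended the lemma to modules over number fields, with polynomial growth of the norms. To our knowledge it has remained open whether any power of $n$ is needed, and what the smoothing parameter is when there are fewer columns.

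The arguments in \cite{AGHS,AR} find $k$ short, linearly independent vectors in $\Lambda$ and bound $\eta_\eps(\Lambda)$ in terms of their length. No argument of that form can go much below $\sqrt n$.

\begin{Example}
Let the entries of $X$ be independent with law $D_{\Z,\sigma}$, $\sigma\ge1$. Each atom of this law is at most $1/\rho_1(\Z)<1$, so a fixed $v\ne0$ belongs to $\Lambda$ with probability at most $e^{-cn}$. At most $(2m+1)^t$ integer vectors satisfy $|v|^2\le t$. Hence, with probability at least $1-e^{-cn/2}$, every nonzero vector in $\Lambda$ has length at least $c'\sqrt{n/\log m}$.
\end{Example}

Nevertheless, the smoothing parameter of $\Lambda$ is of the same order as that of $\Z^m$.

\begin{Theorem}\label{thm:gaussian}
There are absolute constants $c,C>0$ with the following property. Let $\sigma\ge1$ and $m\ge n\log(8\sigma n)$, and let $X$ have independent entries with law $D_{\Z,\sigma}$. With probability at least $1-Ce^{-cm}$, $X\Z^m=\Z^n$ and
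$$
c\sqrt{\log(m/\eps)}\le\eta_\eps(\Lambda)\le C\sqrt{\log(m/\eps)}\qquad\text{for all }0<\eps\le1/2 .
$$
In particular, Lemma \ref{lem:LHL} applies to every width $r>C\sqrt{\log(m/\eps)}$.
\end{Theorem}

One can also identify the leading constant, and do so with far fewer columns.

\begin{Theorem}\label{thm:sharp}
For $\delta>0$ and $0<\tau<1$ there are $c,C>0$ with the following property. Let $m\ge(1+\delta)n$. Let the entries of $X$ be independent with a common law, which is either uniform on $\{-1,0,1\}$ or $D_{\Z,\sigma}$ with $1\le\sigma\le e^{\sqrt m}$. With probability at least $1-Ce^{-cm}$, $X\Z^m=\Z^n$ and for all $e^{-cm}\le\eps\le1/2$,
\begin{equation}\label{eq:sharp}
1-\tau\le\frac{\eta_\eps(\Lambda)}{\max\left\{\Delta,\ \sqrt{\frac{m}{\pi k}\log(m/\eps)}\right\}}\le1+\tau .
\end{equation}
\end{Theorem}

In the Gaussian case $\Delta$ is of order $(\sigma\sqrt m)^{n/k}$. Thus, for fixed $\eps$ and $\sigma=n^{O(1)}$, the two terms in \eqref{eq:sharp} cross when $m$ is of order $n\log n/\log\log n$. From that point on, $\eta_\eps(\Lambda)=(1+o(1))\eta_\eps(\Z^m)$.

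\begin{Remark}
When $\Delta$ is large, a width of order $\Delta$ is needed for the conclusion of Lemma \ref{lem:LHL} itself. Let $p$ and $q$ be the two laws compared there, and let $r\ge1$. Poisson summation gives $q(b)\le r^{-n}\Delta^{-k}$ and $\rho_r(\Z)\ge r$, while $\rho_{\sqrt2r}(\Z)\le1+\sqrt2r$. Therefore
$$
\sum_b\min\{p(b),q(b)\}\le(r^n\Delta^k)^{-1/2}\sum_v\sqrt{D_{\Z^m,r}(v)}\le6^{m/2}(r/\Delta)^{k/2}.
$$
So the distance between $p$ and $q$ is at least $1-2^{-k}$ if $1\le r\le6^{-m/k}\Delta/4$. We claim optimality of the logarithmic term only for the smoothing parameter.
\end{Remark}

\subsection{The Assumptions}
For $\theta$ in $\R^\ell$ or in $\T^\ell=\R^\ell/\Z^\ell$, let $\|\theta\|$ be the Euclidean distance from $\theta$ to $\Z^\ell$. From now on the columns $X_1,\dots,X_m$ of $X$ are independent copies of a random vector $Y\in\Z^n$. Fix $L\ge1$ and $\delta>0$, and let $s\ge1/L$. The parameter $s$ is the scale of $Y$.

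\begin{Assumption}\label{ass:subgaussian}
$Y$ is centred, and $\E\exp\inr{Y,\theta}\le\exp(L^2s^2|\theta|^2)$ for every $\theta\in\R^n$.
\end{Assumption}

The next assumption prevents $Y$ from concentrating on a coset of a proper sublattice.

\begin{Assumption}\label{ass:fourier}
$|\E\exp(2\pi i\inr{Y,\theta})|\le\exp(-s^2\|\theta\|^2)$ for every $\theta\in\R^n$.
\end{Assumption}

\begin{Assumption}\label{ass:size}
$m\ge(1+\delta)n$ and $n\log s\le m^{3/2}$.
\end{Assumption}

The last inequality holds if $s\le e^{\sqrt m}$, and also if $m\ge n\log s$. Set
$$
\Delta_0=(s\sqrt m)^{n/k},\qquad\delta_0=\frac{\delta}{1+\delta},
$$
and note that $k\ge\delta_0m$ and $n/k\le1/\delta$.

\begin{framed}
An event holds \emph{with overwhelming probability} if its probability is at least $1-Ce^{-cm}$. Unless they are called absolute, constants are positive and may depend on $L$, $\delta$ and the auxiliary parameters fixed in the statement at hand. They never depend on $n$, $m$, $s$ or $\eps$, or in any other way on the law of $Y$. By increasing $C$, we may always assume that $m$ exceeds any given constant.
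\end{framed}

\subsection{The main result}

\begin{Theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:subgaussian}--\ref{ass:size} hold.
\begin{description}
\item{$(a)$} With overwhelming probability, $X\Z^m=\Z^n$, $c\Delta_0\le\Delta\le C\Delta_0$, and for all $0<\eps\le1/2$,
$$
c\le\frac{\eta_\eps(\Lambda)}{\Delta\left(1+\sqrt{\log(1/\eps)/m}\right)+\sqrt{\log(m/\eps)}}\le C .
$$
\item{$(b)$} Suppose also that the coordinates of $Y$ are independent and identically distributed, and let $0<\tau<1$. With overwhelming probability, \eqref{eq:sharp} holds for all $e^{-cm}\le\eps\le1/2$.
\end{description}
\end{Theorem}

We estimate the Gaussian mass of $\Lambda^*$ directly. Suppose that $X$ has rank $n$ and let $P$ be the orthogonal projection onto $\ker X\subset\R^m$. Each $z\in\Z^m$ has the orthogonal decomposition
$$
z=X^T\theta(z)+Pz,\qquad\theta(z)=(XX^T)^{-1}Xz .
$$
Both $Pz$ and the class of $\theta(z)$ in $\T^n$ depend only on the class of $z$ in $G=\Z^m/X^T\Z^n$. Put
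$$
S(r)=\sum_{z\in G\setminus\{0\}}\exp(-\pi r^2|Pz|^2).
$$
The classes with $Pz=0$ are exactly the torsion elements of $G$. So if $S(r)<1$ for some $r$, then $G$ is torsion free, which by the Smith normal form means that $X\Z^m=\Z^n$. Since $\Lambda$ is a primitive sublattice of $\Z^m$, we have $\Lambda^*=P\Z^m$. Hence in that case
\begin{equation}\label{eq:S}
S(r)=\rho_{1/r}(\Lambda^*\setminus\{0\})\qquad\text{for all }r>0 .
\end{equation}

Given an integer $J\ge2$, call $z\in G$ \emph{structured} if $s\|j\theta(z)\|\le2J$ for some integer $1\le j\le J$, and \emph{unstructured} otherwise. Split $S=S_{\rm str}+S_{\rm un}$ accordingly. The unstructured classes account for the term $\Delta$.

\begin{Theorem}\label{thm:un}
For every $0<\tau\le1$ there are constants $J\ge2$, $r_0\ge1$ and $c_1$ such that, with overwhelming probability, $X$ has rank $n$, $c\Delta_0\le\Delta\le C\Delta_0$, and
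$$
S_{\rm un}(r)\le e^{-c_1m}\qquad\text{for all }r\ge\max\{(1+\tau)\Delta,r_0\}.
$$
\end{Theorem}

The structured classes can be compared with points of $\Z^m$, and they account for the logarithmic term. Call a vector in $\R^m$ \emph{$\beta$-sparse} if it has fewer than $\beta m$ nonzero coordinates.

\begin{Theorem}\label{thm:str}
For every $J\ge2$ and $0<\tau\le1$ there are constants $\beta,\gamma$ such that, with overwhelming probability, $X$ has rank $n$ and the following hold.
\begin{description}
\item{$(1)$} No nonzero vector in $X^T\Z^n$ is $\beta$-sparse.
\item{$(2)$} There is an injection $z\mapsto(j,w)$ from the nonzero structured classes into $\{1,\dots,J\}\times(\Z^m\setminus\{0\})$ such that $|Pz|\ge\gamma|w|$. If $w$ is $\beta$-sparse, then $w/j$ is an integer vector that represents $z$.
\item{$(3)$} If the coordinates of $Y$ are independent and identically distributed, then every $\beta$-sparse $y\in\R^m$ satisfies $|Py|^2\ge(1+\tau)^{-1}(k/m)|y|^2$.
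\end{description}
\end{Theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We use twice that for $0<x\le1/(4m)$,
\begin{equation}\label{eq:theta}
\sum_{w\in\Z^m\setminus\{0\}}x^{|w|^2}\le(1+4x)^m-1\le8mx .
\end{equation}

\emph{The upper bound in $(a)$.} Apply Theorem \ref{thm:un} with $\tau=1$, and Theorem \ref{thm:str} with the resulting $J$. Since $\det(XX^T)$ is a positive integer, $\Delta\ge1$, and so $r_1=\max\{2\Delta,r_0\}\le C\Delta$. For $r\ge r_1$,
$$
S_{\rm un}(r)\le S_{\rm un}(r_1)^{(r/r_1)^2}\le\exp(-c_1mr^2/r_1^2).
$$
This is at most $\eps/2$ if $r\ge C\Delta(1+\sqrt{\log(1/\eps)/m})$. If also $r\ge C\sqrt{\log(m/\eps)}$, then $x=\exp(-\pi\gamma^2r^2)\le\eps/(16Jm)$, and Property $(2)$ and \eqref{eq:theta} give $S_{\rm str}(r)\le8Jmx\le\eps/2$. Thus $S(r)\le\eps<1$. This proves that $X\Z^m=\Z^n$, and \eqref{eq:S} gives $\eta_\eps(\Lambda)\le r$.

\emph{The lower bounds.} Let $r=\eta_\eps(\Lambda)$. Poisson summation gives $1+\eps\ge\rho_{1/r}(\Lambda^*)\ge(\Delta/r)^k$. By Minkowski's theorem, $\Lambda^*$ has a nonzero vector of length at most $\sqrt k/\Delta$, so $\eps\ge\exp(-\pi r^2k/\Delta^2)$. By Property $(1)$, the vectors $\pm e_1,\dots,\pm e_m$ represent $2m$ distinct nonzero classes. As $\sum_i|Pe_i|^2=k$, Jensen's inequality gives $\eps\ge2m\exp(-\pi r^2k/m)$. Hence
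$$
\eta_\eps(\Lambda)\ge\max\left\{\Big(\frac23\Big)^{1/k}\Delta,\ \ \Delta\sqrt{\frac{\log(1/\eps)}{\pi k}},\ \ \sqrt{\frac{m\log(2m/\eps)}{\pi k}}\right\},
$$
which proves the lower bounds in both $(a)$ and $(b)$.

\emph{The upper bound in $(b)$.} Apply the two theorems with the given $\tau$, and let $r$ be $1+\tau$ times the maximum in \eqref{eq:sharp}. Since $\pi r^2\ge\log m$, we may assume that $r$ exceeds any given constant. Take $c=\min\{c_1,1\}/2$ and $\eps\ge e^{-cm}$. Then $S_{\rm un}(r)\le\eps/3$.

A nonzero structured class with $|w|^2<\beta m$ is represented by the nonzero $\beta$-sparse integer vector $y=w/j$. By Property $(3)$, $\pi r^2|Py|^2\ge(1+\tau)|y|^2\log(m/\eps)$. By \eqref{eq:theta}, these classes contribute at most $8m(\eps/m)^{1+\tau}\le\eps/3$. Since $\rho_1(\Z)\le2$, the other structured classes contribute at most
$$
J\sum_{|w|^2\ge\beta m}e^{-\pi\gamma^2r^2|w|^2}\le J2^me^{-\pi(\gamma^2r^2-1)\beta m}\le e^{-m}\le\eps/3 .
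$$
Therefore $S(r)\le\eps$.
\end{proof}

Section \ref{sec:examples} deduces Theorems \ref{thm:gaussian} and \ref{thm:sharp} from Theorem \ref{thm:main}. Section \ref{sec:tools} contains two tools, which are used to prove Theorem \ref{thm:un} in Section \ref{sec:un} and Theorem \ref{thm:str} in Section \ref{sec:str}. We do not treat the range $m-n=o(n)$ or modules over number fields.

Several ideas in the proofs come from earlier work. Fourier analysis on the torus was applied to integer linear systems by Kuperberg, Lovett and Peled \cite{KLP}, and was averaged over a random matrix by Hoberg and Rothvoss \cite{HR} and by Franks and Saks \cite{FS}. Lemma \ref{lem:count} is a counting estimate in the spirit of inverse Littlewood--Offord theory \cite{NV,FJLS,Tik}. Its proof uses the sumset argument of Hal\'asz \cite{Hal}, together with a short random fingerprint, as in the container argument of \cite{CMMM}. The separate treatment of sparse and spread vectors in Theorem \ref{thm:local} follows \cite{LPRT,RV08}. For matrices with independent entries, surjectivity was established by Nguyen and Paquette \cite{NP}.

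Logarithms are natural, $\mu$ is the Haar probability measure on a torus, and $\|\cdot\|_{\op}$ and $\|\cdot\|_{\rm HS}$ are the operator and Hilbert--Schmidt norms. We use the volumetric fact that any subset of a ball of radius $R$ in $\R^\ell$ contains a $\zeta$-net of itself with at most $(1+2R/\zeta)^\ell$ points.

\section{Examples}\label{sec:examples}
When $Y$ has independent coordinates, it suffices to check Assumptions \ref{ass:subgaussian} and \ref{ass:fourier} for one coordinate $\xi$.

\subsection{Proof of Theorem \ref{thm:gaussian}}
Let $\xi$ have law $D_{\Z,\sigma}$. Poisson summation shows that $\rho_\sigma(\Z+x)\le\rho_\sigma(\Z)$ for all $x$, so completing the square gives $\E e^{t\xi}\le\exp(\sigma^2t^2/(4\pi))$. With $q=e^{-\pi/\sigma^2}$, the Jacobi triple product formula gives
$$
0\le\E e^{2\pi it\xi}=\prod_{j\ge1}\left(1-\frac{4q^{2j-1}\sin^2\pi t}{(1+q^{2j-1})^2}\right)\le\exp\Big(-4\|t\|^2\sum_{j\ge1}q^{2j-1}\Big).
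$$
For $\sigma\ge1$ the last sum is $1/(2\sinh(\pi/\sigma^2))\ge\sigma^2/(2\sinh\pi)\ge\sigma^2/24$. So both assumptions hold with $s=\sigma/3$ and $L=3$.

If $m\ge n\log(8\sigma n)$, then Assumption \ref{ass:size} holds with $\delta=1$, and
$$
\log\Delta_0\le\frac{2n}{m}\log(\sigma\sqrt n)+\frac nm\log\frac mn\le3 .
$$
The claim follows from Theorem \ref{thm:main}$(a)$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
If $\xi$ is uniform on $\{-1,0,1\}$, then $\E e^{t\xi}\le e^{t^2/2}$ and
$$
|\E e^{2\pi it\xi}|\le\tfrac13+\tfrac23|\cos\pi t|\le1-\tfrac13\sin^2\pi t\le e^{-\|t\|^2}.
$$
So we may take $s=L=1$. The Gaussian law was treated above. In both cases $\log s\le\sqrt m$, and Theorem \ref{thm:main} applies. \qed

\section{Periodic Gaussians and the distance to the integer lattice}\label{sec:tools}
For $r>0$ and $\theta\in\T^n$ define
$$
F_r(\theta)=\sum_{z\in\Z^m}e^{-\pi r^2|z-X^T\theta|^2},\qquad
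\Psi_r(\theta)=\sum_{j\in\Z}\exp\left(-\frac{\pi j^2}{r^2}-s^2\|j\theta\|^2\right).
$$
We have $F_r(\theta)=\prod_{i=1}^mf_r(\inr{X_i,\theta})$, where by Poisson summation
$$
f_r(t)=\sum_{z\in\Z}e^{-\pi r^2(z-t)^2}=\frac1r\sum_{j\in\Z}e^{-\pi j^2/r^2}e^{2\pi ijt}.
$$
The independence of the columns and Assumption \ref{ass:fourier} now give our first tool:
\begin{equation}\label{eq:mean}
\E F_r(\theta)\le\left(\Psi_r(\theta)/r\right)^m .
\end{equation}

Next, for unit vectors $\theta\in\R^n$ and $v\in\R^m$, Assumption \ref{ass:subgaussian} implies that $\inr{Xv,\theta}>5Ls\sqrt m$ with probability at most $e^{-25m/4}$. A union bound over $1/4$-nets of the two spheres involves at most $81^m$ pairs. It shows that with probability at least $1-e^{-m}$,
\begin{equation}\label{eq:norm}
\|X\|_{\op}\le\kappa s\sqrt m,\qquad\text{where }\kappa=10L .
\end{equation}
The second tool is a matching lower bound that remains valid modulo $\Z^m$. Of Assumption \ref{ass:size}, its proof uses only the inequality $m\ge(1+\delta)n$.

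\begin{Theorem}\label{thm:local}
For every $u\ge1$ there is a constant $\gamma_u\le1$ such that, with overwhelming probability,
$$
\|X^T\theta\|\ge\gamma_us\sqrt m\,\|\theta\|\qquad\text{for all $\theta\in\R^n$ with }s\|\theta\|\le u .
$$
\end{Theorem}

\begin{proof}
Let $\Theta=\{\theta\in[-1/2,1/2]^n:1/(4L)\le s|\theta|\le u\}$. It suffices to show that $\|X^T\theta\|\ge c\sqrt m$ on $\Theta$. Indeed, this gives the claim on $\Theta$ with $\gamma_u=c/u$, and by periodicity only the case $0<s|\theta|<1/(4L)$ remains. In that case choose an integer $j\ge1$ with $1/(4L)\le js|\theta|\le1/(2L)$. Then $|j\theta|\le1/2$, so $j\theta\in\Theta$, and $\|X^T\theta\|\ge\|X^Tj\theta\|/j\ge\gamma_us\sqrt m|\theta|$.

\emph{A single point.} For $\theta\in\Theta$, Assumption \ref{ass:fourier} gives
$$
2\pi^2\,\E\|\inr{Y,\theta}\|^2\ge\E\big(1-\cos2\pi\inr{Y,\theta}\big)\ge1-e^{-1/(4L)^2}.
$$
Since $\|X^T\theta\|^2=\sum_i\|\inr{X_i,\theta}\|^2$ is a sum of independent bounded variables, Hoeffding's inequality provides $a,c$, depending only on $L$, such that
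\begin{equation}\label{eq:single}
\Pr\left(\|X^T\theta\|\le2a\sqrt m\right)\le e^{-cm}.
\end{equation}
Put $\alpha=a/(4\kappa)$. Let $r\ge1$ be a constant to be chosen below, and set $b=\lceil4r^4u^2L^2\rceil$. Let $\Theta_1$ consist of the points of $\Theta$ that lie within distance $\alpha/s$ of a vector with at most $b$ nonzero coordinates, and let $\Theta_2=\Theta\setminus\Theta_1$.

\emph{The set $\Theta_2$.} A point $\theta\in\Theta_2$ has at most $4r^4|\theta|^2\le b$ coordinates of absolute value greater than $1/(2r^2)$. Its other coordinates therefore form a vector of length at least $\alpha/s$. It follows that $s\|j\theta\|\ge\alpha|j|$ for $|j|\le r^2$, and so
$$
\Psi_r(\theta)\le\sum_{j\in\Z}e^{-\alpha^2j^2}+\sum_{j\ne0}e^{-\pi|j|}=:C_1 .
$$
Note that $C_1$ does not depend on $r$. As $F_r(\theta)\ge\exp(-\pi r^2\|X^T\theta\|^2)$, Markov's inequality and \eqref{eq:mean} give
$$
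\Pr\left(\|X^T\theta\|\le2\sqrt m/r\right)\le(e^{4\pi}C_1/r)^m .
$$
The set $\Theta_2$ contains a $1/(\kappa sr)$-net with at most $(3\kappa ur)^n$ points. The union bound over this net is at most $(3\kappa ue^{4\pi}C_1)^mr^{-k}$. Because $k\ge\delta_0m$, we can fix $r$ so that this is at most $e^{-m}$. Together with \eqref{eq:norm}, this shows that with overwhelming probability $\|X^T\theta\|\ge\sqrt m/r$ on all of $\Theta_2$.

\emph{The set $\Theta_1$.} This set is covered by at most $(n(1+2u/\alpha))^b$ balls of radius $2\alpha/s$, so it contains a $4\alpha/s$-net of at most that size. The size is polynomial in $m$, since $b$ is a constant. By \eqref{eq:single} and \eqref{eq:norm}, with overwhelming probability $\|X^T\theta\|\ge2a\sqrt m-4\alpha\kappa\sqrt m=a\sqrt m$ on all of $\Theta_1$.
\end{proof}

Applying Theorem \ref{thm:local} to short vectors and using homogeneity, we see that with overwhelming probability
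\begin{equation}\label{eq:singular}
\gamma_1s\sqrt m\,|\theta|\le|X^T\theta|\le\kappa s\sqrt m\,|\theta|\qquad\text{for all }\theta\in\R^n .
\end{equation}
On that event $X$ has rank $n$ and $\gamma_1^{1/\delta}\Delta_0\le\Delta\le\kappa^{1/\delta}\Delta_0$.

\section{Proof of Theorem \ref{thm:un}}\label{sec:un}
We shall bound $S_{\rm un}(r)$ in terms of the integral of $F_r$ over the deterministic set
$$
\Omega_J=\{\theta\in\T^n:s\|j\theta\|>J\ \text{ for all }1\le j\le J\}.
$$
By \eqref{eq:mean}, this leads to the integral of $\Psi_r^m$. The function $\Psi_r$ can be large only where many multiples of $\theta$ are close to zero, so we first estimate the measure of such points.

\subsection{Points with many small multiples}

\begin{Lemma}\label{lem:count}
There is an absolute constant $C$ with the following property. Let $H,N\ge1$ be integers and let $\omega>0$. The set of $\theta\in\T^n$ such that $\|j\theta\|\le\omega$ for at least $N$ values of $j\in\{1,\dots,H\}$ has measure at most
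$$
(2H)^{C(\log(2H)+\omega^2)}\left(\frac{C\omega}{N\sqrt n}\right)^n .
$$
\end{Lemma}

We use Macbeath's inequality \cite{Mac}: nonempty compact sets $U,V\subset\T$ satisfy $\mu(U+V)\ge\min\{1,\mu(U)+\mu(V)\}$.

\begin{proof}
We may assume that $N\le H$. Let $\ell=\lceil32\log(2H)\rceil$. For $B=(j_1,\dots,j_\ell)\in\{1,\dots,H\}^\ell$ set
$$
q_B(x)=\Big(\frac1\ell\sum_{i=1}^\ell\|j_ix\|^2\Big)^{1/2},\qquad x\in\T .
$$
This function is continuous and subadditive. Call $B$ \emph{thin} if $\mu\{q_B\le1/10\}\le3/N$.

We claim that for every $W\subset\{1,\dots,H\}$ with $N$ elements there is a thin $B\in W^\ell$. Let $g(x)=N^{-1}\sum_{j\in W}\cos2\pi jx$. Then $\int g^2d\mu=1/(2N)$, so $\mu\{g\ge1/2\}\le2/N$. Choose $B$ uniformly in $W^\ell$. If $q_B(x)\le1/10$, then
$$
\frac1\ell\sum_i\cos2\pi j_ix\ge1-\frac{2\pi^2}{100}>\frac34 .
$$
When $g(x)<1/2$, Hoeffding's inequality bounds the probability of this by $e^{-\ell/32}\le1/N$. Hence the expected value of $\mu\{q_B\le1/10\}$ is at most $3/N$, which proves the claim.

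Now fix a thin $B$. Since $\int q_B^2d\mu=1/12$, the set $\{q_B\le1/10\}$ has measure less than $1$. For $0<y\le1/10$ it contains the sum of $\lfloor1/(10y)\rfloor\ge1/(20y)$ copies of $\{q_B\le y\}$. Macbeath's inequality therefore gives $\mu\{q_B\le y\}\le60y/N$. With $\lambda=n/\omega^2+200\log N$, it follows that
$$
\int_\T e^{-\lambda q_B^2}d\mu\le\frac{60}N\int_0^\infty2\lambda y^2e^{-\lambda y^2}dy+e^{-\lambda/100}
\le\frac{30\sqrt\pi}{N\sqrt\lambda}+\frac{e^{-\lambda/200}}N\le\frac C{N\sqrt\lambda}.
$$
By Markov's inequality on $\T^n$,
\begin{equation}\label{eq:container}
\mu\Big\{\theta:\sum_{l=1}^nq_B(\theta_l)^2\le\omega^2\Big\}\le e^{\lambda\omega^2}\left(\frac C{N\sqrt\lambda}\right)^n\le N^{200\omega^2}\left(\frac{eC\omega}{N\sqrt n}\right)^n .
\end{equation}
If $\theta$ is as in the lemma, the claim provides a thin $B$ with $\|j_i\theta\|\le\omega$ for all $i$. Then $\sum_lq_B(\theta_l)^2=\ell^{-1}\sum_i\|j_i\theta\|^2\le\omega^2$. Summing \eqref{eq:container} over the at most $H^\ell$ thin sequences completes the proof.
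\end{proof}

\subsection{The integral of $\Psi_r^m$}

\begin{Lemma}\label{lem:integral}
For every $0<t_0\le1$ and $K\ge1$ there is a constant integer $J\ge2$ such that
$$
\int_{\Omega_J}\Psi_r^m\,d\mu\le2(1+t_0)^m\qquad\text{for all }1\le r\le K\Delta_0 .
$$
\end{Lemma}

\begin{proof}
We first show that there is $C_2=C_2(L,\delta,t_0,K)$ such that
\begin{equation}\label{eq:level}
\mu\{\Psi_r\ge1+t\}\le C_2^m\,t^{-n}\Delta_0^{-k}\qquad\text{for all }t\ge t_0 .
\end{equation}
For an integer $v\ge1$, let $N_v(\theta)$ be the number of integers $j\ge1$ with $\pi j^2/r^2+s^2\|j\theta\|^2\le v$. Then $\Psi_r\le1+2\sum_{v\ge1}e^{1-v}N_v$. Since $2e\sum_{v\ge1}e^{-v/2}<10$, the inequality $\Psi_r(\theta)\ge1+t$ implies that
$$
N_v(\theta)\ge te^{v/2}/10\qquad\text{for some }v\ge1 .
$$
Every $j$ counted by $N_v$ satisfies $j\le r\sqrt v\le re^{v/4}$. So this $v$ is at most $V=4\log(10r/t_0)$. By Assumption \ref{ass:size},
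\begin{equation}\label{eq:logDelta}
\log\Delta_0\le\frac{m^{3/2}}k+\frac{\log m}{2\delta}\le C\sqrt m ,
\end{equation}
and thus $V\le C\sqrt m$.

For each $v\le V$ apply Lemma \ref{lem:count} with $H=\lceil r\sqrt V\rceil$, $\omega=\sqrt v/s$ and $N=\lceil te^{v/2}/10\rceil$. Here $\log(2H)\le CV$, $\omega^2\le L^2V$ and $\omega/N\le10/(ts)$. Hence
$$
\mu\{\Psi_r\ge1+t\}\le Ve^{CV^2}\left(\frac C{ts\sqrt n}\right)^n .
$$
This implies \eqref{eq:level}, because $V^2\le Cm$, $(m/n)^n\le e^m$ and $(s\sqrt m)^n=\Delta_0^k$.

Next, let $\theta\in\Omega_J$ and $W=\{j\in\Z:s\|j\theta\|\le J/2\}$. This set contains $0$, and any two of its elements differ by more than $J$. Treating $W$ and its complement separately,
$$
\Psi_r(\theta)-1\le2\sum_{l\ge1}e^{-\pi l^2J^2/r^2}+e^{-J^2/4}\sum_{j\ne0}e^{-\pi j^2/r^2}\le\frac rJ+re^{-J^2/4}\le\frac{2r}J .
$$
Split $\Omega_J$ into the set where $\Psi_r<1+t_0$ and the sets where $1+t\le\Psi_r<1+2t$, for $t=2^it_0\le2r/J$, $i\ge0$. Using $1+2t\le3t/t_0$ and \eqref{eq:level},
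$$
\int_{\Omega_J}\Psi_r^m\,d\mu\le(1+t_0)^m+\Big(\frac{3C_2}{t_0}\Big)^m\sum_t\Big(\frac t{\Delta_0}\Big)^k
\le(1+t_0)^m+2\Big(\frac{3C_2}{t_0}\Big)^m\Big(\frac{2K}J\Big)^k .
$$
The constant $C_2$ does not depend on $J$, and $k\ge\delta_0m$. So the last term is at most $1$ if $J$ is a sufficiently large constant.
\end{proof}

\subsection{Returning to the unstructured classes}
Set
$$
r_0=1/\gamma_1,\qquad K=\max\{r_0,2\kappa^{1/\delta}\},\qquad t_0=(1+\tau/3)^{\delta_0/4}-1,
$$
and let $J$ be given by Lemma \ref{lem:integral}. We may assume that $m\ge L^2$, so that $\Delta_0\ge1$.

Fix a matrix $X$ that satisfies \eqref{eq:singular}, and let $r\ge r_0$. Let $h$ be a Gaussian vector in $\R^n$ with density $r^n\Delta^k\exp(-\pi r^2|X^Th|^2)$. Then $\E|X^Th|^2=n/(2\pi r^2)$, so $\E s^2|h|^2\le1/(2\pi)$. In particular, $s|h|\le1$ with probability at least $1/2$. If $z$ is unstructured and $s|h|\le1$, then $s\|j(\theta(z)+h)\|>2J-J$ for all $1\le j\le J$; that is, $\theta(z)+h\in\Omega_J$.

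Regard $\Omega_J$ also as a periodic subset of $\R^n$. Group the terms of $F_r$ by their classes in $G$, and use $|z-X^T\theta|^2=|Pz|^2+|X^T(\theta-\theta(z))|^2$. This gives
\begin{align*}
\int_{\Omega_J}F_r\,d\mu&=\sum_{z\in G}\int_{\R^n}\mathbf 1_{\Omega_J}(\theta)\,e^{-\pi r^2|z-X^T\theta|^2}d\theta\\
&=\frac1{r^n\Delta^k}\sum_{z\in G}e^{-\pi r^2|Pz|^2}\,{\Pr}_h\big(\theta(z)+h\in\Omega_J\big).
\end{align*}
All the terms are nonnegative, and therefore
\begin{equation}\label{eq:unfold}
S_{\rm un}(r)\le2r^n\Delta^k\int_{\Omega_J}F_r\,d\mu .
\end{equation}

Let $\mathcal R$ be the set of numbers $r_0(1+\tau/3)^i$, $i\ge0$, that do not exceed $K\Delta_0$. By \eqref{eq:logDelta} it has at most $C\sqrt m$ elements. By \eqref{eq:mean}, Lemma \ref{lem:integral} and Markov's inequality, with probability at least $1-C\sqrt m(1+t_0)^{-m}$,
$$
\int_{\Omega_J}F_r\,d\mu\le r^{-m}(1+t_0)^{2m}\le r^{-m}(1+\tau/3)^{k/2}\qquad\text{for all }r\in\mathcal R .
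$$
Suppose that this event and \eqref{eq:singular} both hold. Let $r$ be the smallest number of the form $r_0(1+\tau/3)^i$, $i\ge0$, that is at least $(1+\tau/3)\Delta$. Then $r\le\max\{r_0,(1+\tau)\Delta\}\le K\Delta_0$, so $r\in\mathcal R$. By \eqref{eq:unfold},
$$
S_{\rm un}(r)\le2(\Delta/r)^k(1+\tau/3)^{k/2}\le2(1+\tau/3)^{-k/2}\le e^{-c_1m}.
$$
Since $S_{\rm un}$ is nonincreasing, Theorem \ref{thm:un} follows. \qed

\section{Proof of Theorem \ref{thm:str}}\label{sec:str}
If $z$ is structured, then Theorem \ref{thm:local} applies to a bounded multiple of $\theta(z)$. To recover $z$ from that multiple, we need information on $X$ modulo small primes.

\subsection{Reduction modulo a prime}

\begin{Lemma}\label{lem:prime}
For every prime $p$ there is a constant $\beta$ such that, with overwhelming probability, for every $a\in\Z^n\setminus p\Z^n$ at least $\beta m$ coordinates of $X^Ta$ are not divisible by $p$.
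\end{Lemma}

\begin{proof}
Only the class of $a$ modulo $p$ matters. Suppose that this class has $d\ge1$ nonzero coordinates. By Assumption \ref{ass:fourier} and $s\ge1/L$,
$$
q_a:=\Pr\big(\inr{Y,a}\in p\Z\big)=\frac1p\sum_{j=0}^{p-1}\E e^{2\pi ij\inr{Y,a}/p}\le\frac1p+\Big(1-\frac1p\Big)e^{-d/(Lp)^2}.
$$
The assertion fails for $a$ with probability at most $(e/\beta)^{\beta m}q_a^{(1-\beta)m}$.

Choose a constant integer $d_0$ so that $q_a\le p^{-(1-\delta_0/2)}$ whenever $d\ge d_0$. There are at most $p^n\le p^{(1-\delta_0)m}$ classes of this kind. There are at most $(pn)^{d_0}$ classes with $1\le d<d_0$, and each has $q_a\le1-c$. The total probability of failure is thus at most
$$
(e/\beta)^{\beta m}\left(p^{(\beta-\delta_0/2)m}+(pn)^{d_0}(1-c)^{(1-\beta)m}\right),
$$
which is exponentially small if $\beta$ is a sufficiently small constant.
\end{proof}

\subsection{Properties $(1)$ and $(2)$}
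Assume \eqref{eq:singular}, the conclusion of Theorem \ref{thm:local} for $u=2J$, and the conclusion of Lemma \ref{lem:prime} for all primes $p\le J$, with a common $\beta$.

Every nonzero $a\in\Z^n$ can be written as $2^ia'$ with $a'\notin2\Z^n$. The vector $X^Ta$ has the same support as $X^Ta'$, so the case $p=2$ gives Property $(1)$.

Next we show that for $1\le j\le J$, $z\in\Z^m$ and $a\in\Z^n$,
\begin{equation}\label{eq:divide}
\text{if $jz-X^Ta$ is $\beta$-sparse, then }a\in j\Z^n .
\end{equation}
This is trivial for $j=1$. Otherwise let $p$ be a prime divisor of $j$. Fewer than $\beta m$ coordinates of $X^Ta$ are nonzero modulo $p$, so $a=pa'$ with $a'\in\Z^n$. The vector $(j/p)z-X^Ta'$ is again $\beta$-sparse, and \eqref{eq:divide} follows by induction on $j$.

For each nonzero structured class choose a representative $z$, an integer $1\le j\le J$ with $s\|j\theta(z)\|\le2J$, and a point $a\in\Z^n$ nearest to $j\theta(z)$. Put
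$$
\theta'=j\theta(z)-a,\qquad w=jz-X^Ta=X^T\theta'+jPz .
$$
Then $w\in\Z^m$ and $|\theta'|=\|\theta'\|\le2J/s$. By Theorem \ref{thm:local} and \eqref{eq:singular},
$$
j|Pz|=|w-X^T\theta'|\ge\|X^T\theta'\|\ge\gamma_{2J}s\sqrt m\,|\theta'|\ge\frac{\gamma_{2J}}\kappa|X^T\theta'| .
$$
Hence $|w|\le J(1+\kappa/\gamma_{2J})|Pz|$, which is the inequality in Property $(2)$.

If $w$ is $\beta$-sparse, then $a/j\in\Z^n$ by \eqref{eq:divide}, and so $w/j=z-X^T(a/j)$ is an integer vector that represents the class of $z$. In particular $w\ne0$. Finally, if $z_1$ and $z_2$ lead to the same pair $(j,w)$, then $j(z_1-z_2)-X^T(a_1-a_2)=0$. By \eqref{eq:divide}, $z_1-z_2\in X^T\Z^n$. This proves Property $(2)$.

Both properties remain true when $\beta$ is decreased.

\subsection{Property $(3)$}
We use the Hanson--Wright inequality \cite{RV13}. If $Z$ has independent centred coordinates with $\E e^{tZ_i}\le e^{K^2t^2}$ for all $t$, then for every matrix $B$ and every $\zeta>0$,
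$$
\Pr\big(|\inr{BZ,Z}-\E\inr{BZ,Z}|>\zeta\big)\le2\exp\left(-c\min\left\{\frac{\zeta^2}{K^4\|B\|_{\rm HS}^2},\frac\zeta{K^2\|B\|_{\op}}\right\}\right),
$$
where $c$ is an absolute constant.

Let $\nu$ be the variance of an entry of $X$. Choose $0<\zeta<1/4$ so that
$$
\frac{1+2\zeta}{(1-2\zeta)(1-\zeta)}\le1+\tau .
$$
For a set $I\subset\{1,\dots,m\}$ with at most $k/2$ elements, put $A_I=\sum_{i\notin I}X_iX_i^T$. At least $\max\{m/2,(1+\delta/2)n\}$ columns lie outside $I$. Applying \eqref{eq:singular} to the matrix they form, we see that with overwhelming probability $A_I$ is invertible, with
$$
\|A_I^{-1}\|_{\op}\le\frac C{s^2m}\qquad\text{and hence}\qquad\|A_I^{-1}\|_{\rm HS}^2\le\frac{C^2}{s^4m}.
$$
Let $y$ be a fixed unit vector supported in $I$. Then $Xy$ is independent of $A_I$. Its coordinates are independent, have variance $\nu$, and satisfy the hypothesis above with $K=Ls$. So, with probability at least $1-C_3e^{-c_3m}$, the matrix $A_I$ is invertible and
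\begin{equation}\label{eq:HW}
\left|\inr{A_I^{-1}Xy,Xy}-\nu\,{\rm tr}A_I^{-1}\right|\le\zeta .
\end{equation}
The constants $c_3$ and $C_3$ depend only on $L$, $\delta$ and $\zeta$.

Let $\beta\le\zeta\delta_0$ and $\ell=\lfloor\beta m\rfloor$, so that $\ell\le\zeta k$. For each $I$ with $\ell$ elements, apply \eqref{eq:HW} to the pairs $(I,y)$, where $y$ ranges over a $\zeta$-net of the unit sphere of $\R^I$, and to the pairs $(I\cup\{i\},e_i)$ with $i\notin I$. The total number of pairs is at most $(e/\beta)^{\beta m}((3/\zeta)^{\beta m}+m)$. If $\beta$ is a sufficiently small constant, all these estimates hold simultaneously with overwhelming probability. Assume that they do, and fix $I$.

For $i\notin I$ put $q_i=\langle A_{I\cup\{i\}}^{-1}X_i,X_i\rangle$. By the Sherman--Morrison formula,
$$
\sum_{i\notin I}\frac{q_i}{1+q_i}=\sum_{i\notin I}\inr{A_I^{-1}X_i,X_i}=n .
$$
The sum has $m-\ell$ terms, so $q_i\le n/(k-\ell)$ for some $i$. For that index,
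$$
\nu\,{\rm tr}A_I^{-1}\le\nu\,{\rm tr}A_{I\cup\{i\}}^{-1}\le\frac n{k-\ell}+\zeta .
$$
Let $X_I$ be the matrix formed by the columns in $I$, and let $M=X_I^TA_I^{-1}X_I$. The estimates on the net give $\|M\|_{\op}\le(1-2\zeta)^{-1}(n/(k-\ell)+2\zeta)$. Therefore
$$
1+\|M\|_{\op}\le\frac1{1-2\zeta}\left(\frac{m-\ell}{k-\ell}+2\zeta\right)\le(1+\tau)\frac mk .
$$
By the Woodbury formula, the $I\times I$ block of $P$ is
$$
{\rm Id}-X_I^T(A_I+X_IX_I^T)^{-1}X_I=({\rm Id}+M)^{-1}.
$$
Thus every $y$ supported in $I$ satisfies $|Py|^2=\inr{Py,y}\ge(1+\tau)^{-1}(k/m)|y|^2$. Every $\beta$-sparse vector is supported in such a set $I$. This proves Property $(3)$ and completes the proof of Theorem \ref{thm:str}. \qed

\end{document}
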